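\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\word}{\mathbf{w}}
\newcommand{\Ps}{\mathrm{P}}
\newcommand{\Qs}{\mathrm{Q}}
\newcommand{\lst}{\mathsf{lSt}}
\newcommand{\rst}{\mathsf{rSt}}
\newcommand{\mst}{\mathsf{mSt}}
\newcommand{\ltg}{\mathsf{lTg}}
\newcommand{\rtg}{\mathsf{rTg}}
\newcommand{\mtg}{\mathsf{mTg}}
\newcommand{\pl}{\prec_L}
\newcommand{\pr}{\prec_R}
\newcommand{\leads}{\rightsquigarrow}
\tikzset{bst/.style={level distance=7mm,sibling distance=11mm,
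  every node/.style={draw,rounded corners,inner sep=2pt,font=\footnotesize}}}

\title[Meet-stalactic and meet-taiga correspondences]{A short proof of the
Robinson--Schensted-like correspondences for the meet-stalactic and meet-taiga
monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Robinson--Schensted-like correspondences of Aird
and Ribeiro for the meet-stalactic and meet-taiga monoids, and of their
identification of the elements of these monoids with pairs of twin tableaux
and pairs of twin trees. Both correspondences follow from one lemma on first
and last occurrences of letters. We then show that every twin pair comes from
a word by ruling out cycles in a directed graph, and deduce results on the
sizes of classes.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The Robinson--Schensted correspondence encodes a word by two Young tableaux.
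The first, its $\Ps$-symbol, identifies an element of the plactic monoid
\cite{LS}, and the second, its $\Qs$-symbol, singles out the word among the
representatives of that element. Similar encodings, by other kinds of tableaux
or by trees, underlie the sylvester monoid \cite{HNTsylv}, the stalactic
monoid \cite{HNTstal}, the taiga monoid \cite{Priez} and the Baxter monoid
\cite{Giraudo}.

Aird and Ribeiro \cite{AR} defined the meet-stalactic and meet-taiga monoids
by intersecting the left and right versions of the stalactic and taiga
congruences; see also their extended abstract \cite{ARfpsac} and, for later
work on the meet-stalactic monoid, \cite{HZL}. Their main result is a
Robinson--Schensted-like correspondence for each of the two monoids
\cite[Theorems~4.8 and~4.17]{AR}, complemented by the fact that the
$\Ps$-symbols are exactly the pairs satisfying a `twin' condition
\cite[Corollaries~4.19 and~4.21]{AR}. Their proof first establishes four
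one-sided correspondences, using column readings for tableaux and the
sylvester correspondence for trees, and then combines them two by two. That
every twin pair occurs is proved by analysing a separate extraction algorithm
for each monoid.

For words without repeated letters, the meet-taiga objects are the twin binary
trees of Dulucq and Guibert \cite{DG}. That every such pair comes from a
permutation is well known, with proofs through rectangulations \cite{FFNO,LR}
and through an extraction algorithm \cite{Giraudo}. The permutations in
question are the common linear extensions of the two trees (see
\cite[Section~2.3]{CSS}). The corresponding posets for words with repeated
letters appear in \cite[Section~5]{AR}, where they are used for counting.

In this paper, we prove the four results above by treating tableaux and trees
alike, as pairs of partial orders on the letters. One order constrains first
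occurrences and the other constrains last occurrences. The one-sided
correspondences are then unnecessary, and the twin condition for
$\Ps$-symbols becomes a single inequality. Its converse amounts to the absence
of cycles in the graphs that define the posets of \cite[Section~5]{AR}, which
we prove by shortening a cycle at its greatest letter. Removing the greatest
letter is a familiar device for Baxter permutations (see \cite{BBF}). No
result from the works cited is assumed in the proofs.

Section~\ref{section:preliminaries} contains the definitions. In
Section~\ref{section:correspondences}, we prove the two correspondences
(Theorems~\ref{theorem:mst} and~\ref{theorem:mtg}) and characterise the
$\Ps$-symbols (Theorem~\ref{theorem:extraction}). Finally,
Section~\ref{section:counting} gives two consequences for the sizes of
classes. Result numbers in \cite{AR} refer to its September 2023 version.

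\section{Preliminaries}\label{section:preliminaries}

The definitions in this section are those of \cite{AR}, with lighter notation.
We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\subsection{Words}

For a word $\word\in\N^*$ and a letter $x$, let $W_x\subseteq[|\word|]$ be the
set of positions of $x$ in $\word$. The \emph{content} of $\word$ is the
function $x\mapsto|W_x|$, and its \emph{support} is the set of letters that
occur in it. A letter is \emph{simple} if it occurs exactly once. The family
$W=(W_x)$, indexed by the support, is a partition of $[|\word|]$ and
determines $\word$. We call it the family of \emph{position sets} of $\word$.

\subsection{Combinatorial objects and insertion algorithms}

The \emph{shape} of a tableau or tree is what remains when its labels are
erased.

\subsubsection{Stalactic and patience-sorting tableaux}

A \emph{stalactic tableau} is a finite row of non-empty, top-aligned columns,
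each filled with copies of one letter, with different letters in different
columns. Its content gives the height of the column of each letter. To compute
$\Ps_\lst(\word)$, read $\word$ from left to right: a letter already seen
lengthens its column, and a new letter opens a column at the right end. To
compute $\Ps_\rst(\word)$, read from right to left and open new columns at the
left end.

A \emph{patience-sorting tableau} is a row of non-empty, top-aligned columns,
filled bijectively with some $[n]$, whose top row increases from left to
right. It is \emph{increasing} (resp.\ \emph{decreasing}) if its columns
increase (resp.\ decrease) downwards.

To compute $\Qs_\lst(\word)$, list the sets $W_x$ in increasing order of their
minima, writing each set in decreasing order, and insert the entries of this
list from left to right. An entry greater than the whole top row opens a
column at the right end. Any other entry is pushed on top of the leftmost
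column whose top entry is greater than it. To compute $\Qs_\rst(\word)$, list
the sets in increasing order of their maxima instead, and insert from right to
left, exchanging `left' with `right' and `greater' with `less' in the rule.

In \cite{AR}, each list is written as the inverse of a reverse-standardised
word. That word assigns to each position its rank in the list just described,
so its inverse is the list itself.

\subsubsection{Binary search trees with multiplicities and binary trees over
sets}

A \emph{binary search tree with multiplicities} (BSTM) is a binary tree whose
nodes carry distinct letters, each with a multiplicity in $\N$, such that the
letters in the left (resp.\ right) subtree of a node are less (resp.\ greater)
than its own. Its content gives the multiplicity of each letter. We number the
nodes of any binary tree in inorder, so the $i$-th node of a BSTM carries its
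$i$-th least letter. In particular, the letters in the subtree rooted at any
node form an interval of the support.

To compute $\Ps_\ltg(\word)$ (resp.\ $\Ps_\rtg(\word)$), read $\word$ from
left to right (resp.\ right to left) and search for each letter from the root.
If it is found, raise its multiplicity by one. Otherwise, attach it as a leaf
of multiplicity one where the search ends.

A \emph{binary tree over sets} (BTS) is a binary tree labelled by disjoint
non-empty finite subsets of $\N$. It is \emph{increasing} if the minima of the
labels increase from parent to child, and \emph{decreasing} if the maxima
decrease from parent to child. To compute $\Qs_\ltg(\word)$ (resp.\
$\Qs_\rtg(\word)$), list the sets $W_x$ in increasing order of $x$. The set
with the least minimum (resp.\ greatest maximum) labels the root, and the sets
before and after it recursively form the left and right subtrees.

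\subsection{The meet monoids and pairs of twin objects}

The meet-stalactic and meet-taiga symbols of a word are
\begin{align*}
\Ps_\mst(\word)&=(\Ps_\lst(\word),\Ps_\rst(\word)), &
\Qs_\mst(\word)&=(\Qs_\lst(\word),\Qs_\rst(\word)),\\
\Ps_\mtg(\word)&=(\Ps_\ltg(\word),\Ps_\rtg(\word)), &
\Qs_\mtg(\word)&=(\Qs_\ltg(\word),\Qs_\rtg(\word)).
\end{align*}
The elements of the \emph{meet-stalactic monoid} $\mst$ (resp.\
\emph{meet-taiga monoid} $\mtg$) are the classes of words with equal
$\Ps_\mst$-symbols (resp.\ $\Ps_\mtg$-symbols).

\begin{definition}\label{definition:twin_tableaux}
Stalactic tableaux $T_L,T_R$ are \emph{twins} if they have the same content
and, whenever the column of a simple letter $s$ is to the left of the column
of $x$ in $T_L$, the same holds in $T_R$.

An increasing patience-sorting tableau $S_L$ and a decreasing one $S_R$ are
\emph{twins} if their columns are the same as sets and, whenever a one-cell
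column is to the left of another column in $S_L$, the same holds in $S_R$.
\end{definition}

\begin{definition}\label{definition:twin_trees}
BSTMs $T_L,T_R$ are \emph{twins} if they have the same content and no simple
letter has a left child in both trees or a right child in both trees.

An increasing BTS $S_L$ and a decreasing BTS $S_R$ are \emph{twins} if they
have the same sequence of labels in inorder and no singleton label has a left
child in both trees or a right child in both trees.
\end{definition}

\begin{example}\label{example:symbols}
The word $\word=231341$ has $W_1=\{3,6\}$, $W_2=\{1\}$, $W_3=\{2,4\}$ and
$W_4=\{5\}$. Its meet-stalactic $\Ps$ and $\Qs$-symbols are
\[
\left(\begin{matrix}2&3&1&4\\&3&1&\end{matrix}\;,\quad
\begin{matrix}2&3&4&1\\&3&&1\end{matrix}\right)
\quad\text{and}\quad
\left(\begin{matrix}1&2&3&5\\&4&6&\end{matrix}\;,\quad
\begin{matrix}1&4&5&6\\&2&&3\end{matrix}\right).
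\]
With multiplicities as superscripts, its meet-taiga $\Ps$-symbol is
\[
\left(
\begin{tikzpicture}[bst,baseline=-9mm]
\node{$2^1$} child{node{$1^2$}}
  child{node{$3^2$} child[missing] child{node{$4^1$}}};
\end{tikzpicture}\;,\quad
\begin{tikzpicture}[bst,baseline=-11mm]
\node{$1^2$} child[missing]
  child{node{$4^1$}
    child{node{$3^2$} child{node{$2^1$}} child[missing]}
    child[missing]};
\end{tikzpicture}
\right),
\]
and replacing each label by the corresponding set $W_x$ gives its meet-taiga
$\Qs$-symbol.
\end{example}

\section{Robinson--Schensted-like correspondences}
\label{section:correspondences}

We begin by expressing the symbols and the twin condition in terms of two
partial orders. We then deduce the correspondences, and finish by extracting a
word from an arbitrary twin pair.

\subsection{First and last occurrences}

By a \emph{pair} $T=(T_L,T_R)$ we mean two stalactic tableaux, or two BSTMs,
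with the same content $m$. We denote its support by $A$, and put
$n=\sum_{x\in A}m(x)$. The symbols $\Ps$ and $\Qs$ stand for the
meet-stalactic or the meet-taiga symbols, according to the type of $T$.
Table~\ref{table:orders} defines two strict partial orders $\pl$ and $\pr$ on
$A$. For tableaux, both are total.

\begin{table}[ht]
\caption{The orders attached to a pair. Ancestors and descendants are always
understood to be proper.}\label{table:orders}
\begin{tabular}{c|cc}
\toprule
& \textbf{Tableaux} & \textbf{Trees}\\
\midrule
$x\pl y$ & $x$ is to the left of $y$ in $T_L$
         & $x$ is an ancestor of $y$ in $T_L$\\
$x\pr y$ & $x$ is to the left of $y$ in $T_R$
         & $x$ is a descendant of $y$ in $T_R$\\
\bottomrule
\end{tabular}
\end{table}

\begin{definition}
A \emph{filling} of $T$ is a partition $W=(W_x)_{x\in A}$ of $[n]$, with
$|W_x|=m(x)$, such that
\begin{equation}\label{eq:filling}
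x\pl y\;\Rightarrow\;\min W_x<\min W_y
\quad\text{and}\quad
x\pr y\;\Rightarrow\;\max W_x<\max W_y .
\end{equation}
We write $T[W]$ for the result of relabelling the column or node of each
letter $x$ with $W_x$, in both $T_L$ and $T_R$. Columns are written increasing
downwards in $T_L$ and decreasing downwards in $T_R$.
\end{definition}

\begin{lemma}\label{lemma:filling}
Let $T$ be a pair, and let $\word$ be a word with position sets $W$. Then
$\Ps(\word)=T$ if and only if $W$ is a filling of $T$. In that case,
$\Qs(\word)=T[W]$.
\end{lemma}

\begin{proof}
Both conditions require $\word$ to have content $m$, so assume that it does.
We treat $T_L$ and the minima. Reading $\word$ backwards gives the same
argument for $T_R$ and the maxima.

For tableaux, the columns of $\Ps_\lst(\word)$ are opened in increasing order
of $\min W_x$, which gives the first claim. The sets $W_x$ are inserted into
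$\Qs_\lst(\word)$ in the same order. If each earlier set forms one increasing
column, then the top row consists of their minima, which are less than every
element of the next set. The greatest element of that set therefore opens a
new column, and the others are pushed onto it in decreasing order. The second
claim follows by induction.

For trees, there is exactly one binary search tree on $A$ in which $\min W_x$
increases from parent to child. Indeed, the root must be the letter with the
least minimum, and the lesser and greater letters must recursively form its
two subtrees. (This is the Cartesian tree of \cite{Vuillemin}.) The same
recursion defines $\Qs_\ltg(\word)$. The tree $\Ps_\ltg(\word)$ is this tree
too, because each letter is attached, at its first occurrence, below letters
that occurred earlier. Both claims follow.
\end{proof}

For simple letters $s,t\in A$, we write
\[
s\leads t\quad\text{if}\quad s\pl x\pr t\ \text{ for some }x\in A .
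\]

\begin{lemma}\label{lemma:twin}
A pair is twin if and only if no simple letter $s$ satisfies $s\leads s$.
\end{lemma}

\begin{proof}
For tableaux, this restates Definition~\ref{definition:twin_tableaux}, as
$\pr$ is total. For trees, $s\leads s$ means that some letter is a descendant
of $s$ in both trees. Such a letter lies on the same side of $s$ in both, so
$s$ has a child on that side in both. Conversely, if $s$ has a left (resp.\
right) child in both trees, then the letter immediately before (resp.\ after)
$s$ in $A$ is its descendant in both.
\end{proof}

\begin{proposition}\label{prop:twin}
The $\Ps$-symbol of every word is a twin pair.
\end{proposition}

\begin{proof}
If $s\pl x\pr s$ in $\Ps(\word)$, then Lemma~\ref{lemma:filling} gives
\[
\min W_s<\min W_x\le\max W_x<\max W_s .
\]
Hence $s$ is not simple, and Lemma~\ref{lemma:twin} applies.
\end{proof}

\subsection{Correctness of the correspondences}

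We state the two correspondences and prove them together. In both statements,
$T=(T_L,T_R)$ and $S=(S_L,S_R)$.

\begin{theorem}[{\cite[Theorem~4.8]{AR}}]\label{theorem:mst}
Sending $\word$ to $(\Ps_\mst(\word),\Qs_\mst(\word))$ defines a bijection
from $\N^*$ onto the set of all $(T,S)$ such that:
\begin{enumerate}[(i)]
\item $T_L$ and $T_R$ are twin stalactic tableaux;
\item $S_L$ and $S_R$ are twin patience-sorting tableaux;
\item $S_L$ has the shape of $T_L$, and $S_R$ has the shape of $T_R$;
\item if the $i$-th column of $T_L$ and the $j$-th column of $T_R$ carry the
same letter, then the $i$-th column of $S_L$ and the $j$-th column of $S_R$
have the same entries.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.17]{AR}}]\label{theorem:mtg}
Sending $\word$ to $(\Ps_\mtg(\word),\Qs_\mtg(\word))$ defines a bijection
from $\N^*$ onto the set of all $(T,S)$ such that:
\begin{enumerate}[(i)]
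\item $T_L$ and $T_R$ are twin BSTMs;
\item $S_L$ and $S_R$ are twin BTSs whose labels have union $[n]$, where $n$
is the sum of the multiplicities in $T_L$;
\item $S_L$ has the shape of $T_L$, and $S_R$ has the shape of $T_R$;
\item for every $i$, the size of the $i$-th label of $S_L$ (resp.\ $S_R$) is
the multiplicity of the $i$-th node of $T_L$ (resp.\ $T_R$).
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{theorem:mst} and~\ref{theorem:mtg}]
In each theorem, conditions (i)--(iv) say exactly that
\begin{equation}\label{eq:target}
\text{$T$ is a twin pair and $S=T[W]$ for a filling $W$ of $T$.}
\end{equation}
To see this, superimpose $S$ on $T$, using (iii). The two columns or nodes of
a letter $x$ receive the same set $W_x$. For tableaux this is (iv), and for
trees it is part of (ii), since the $i$-th nodes of $T_L$ and $T_R$ carry the
same letter. By (ii)--(iv), these sets partition $[n]$ and $|W_x|=m(x)$. That
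the two top rows increase, or that the two trees are respectively increasing
and decreasing, is precisely \eqref{eq:filling}. Conversely, if
\eqref{eq:target} holds, then $T[W]$ has all the properties just listed, and
it inherits the twin condition from $T$, because $W_x$ is a singleton exactly
when $x$ is simple.

By Lemma~\ref{lemma:filling} and Proposition~\ref{prop:twin}, the symbols of
any word satisfy \eqref{eq:target}, with $W$ its position sets. On the other
hand, any $(T,S)$ satisfying \eqref{eq:target} determines $W$, and by
Lemma~\ref{lemma:filling} the word with position sets $W$ is its unique
preimage.
\end{proof}

\subsection{Extraction of words from twin pairs}

It remains to show that every twin pair is a $\Ps$-symbol. By
Lemma~\ref{lemma:twin}, the relation $\leads$ of a twin pair has no cycle of
length one. We first extend this to all lengths.

\begin{lemma}\label{lemma:acyclic}
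The relation $\leads$ of a twin pair has no cycles.
\end{lemma}

\begin{proof}
For tableaux, $s\pl x\pr t$ with $s$ simple gives $s\pr x\pr t$. Thus
$s\leads t$ implies $s\pr t$, and there are no cycles.

For trees, suppose that there is a cycle, and take a shortest one. Its letters
are distinct, and there are at least two of them. Let $t$ be the greatest, and
let $r\leads t\leads s$ be consecutive on the cycle, where possibly $r=s$.
Then $r,s<t$, and there are letters $x,y$ with
\[
r\pl x\pr t\pl y\pr s .
\]
So $x$ is a descendant of $t$ in $T_R$, and $y$ is a descendant of $t$ in
$T_L$. The simple letter $t$ does not have a left child in both trees, hence
$x>t$ or $y>t$. Recall that subtrees are intervals of $A$.
\begin{itemize}
\item If $r<t<x$, then the subtree of $T_L$ rooted at $r$ contains $x$, and
hence $t$. Thus $r\pl t\pl y\pr s$.
\item If $s<t<y$, then the subtree of $T_R$ rooted at $s$ contains $y$, and
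hence $t$. Thus $r\pl x\pr t\pr s$.
\end{itemize}
In either case $r\leads s$, so omitting $t$ gives a shorter cycle, a
contradiction.
\end{proof}

For a pair $T$, let $\Gamma(T)$ be the directed graph whose vertices are the
\emph{copies} $(x,i)$, for $x\in A$ and $i\in[m(x)]$, with three kinds of
arcs:
\begin{itemize}
\item \emph{steps} $(x,i)\to(x,i+1)$, for $1\le i<m(x)$;
\item \emph{$L$-arcs} $(x,1)\to(y,1)$, for $x\pl y$;
\item \emph{$R$-arcs} $(x,m(x))\to(y,m(y))$, for $x\pr y$.
\end{itemize}
Regard $(x,i)$ as the $i$-th occurrence of $x$. A word of content $m$ is then
an ordering of the vertices in which all steps point forwards, and
\eqref{eq:filling} says that the other arcs do so as well. By
Lemma~\ref{lemma:filling},
\begin{equation}\label{eq:orderings}
\text{the words with $\Ps$-symbol $T$ are the topological orderings of
$\Gamma(T)$.}
\end{equation}

\begin{theorem}\label{theorem:extraction}
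Every pair of twin stalactic tableaux, and every pair of twin BSTMs, is the
$\Ps$-symbol of a word.
\end{theorem}

\begin{proof}
A finite directed graph without cycles has a topological ordering, obtained by
repeatedly deleting a source. So, by \eqref{eq:orderings}, it is enough to
show that $\Gamma(T)$ has no cycle when $T$ is twin.

Suppose that it has one. Steps keep the letter and increase the index, and
$\pl$ and $\pr$ are strict orders, so the cycle contains both an $L$-arc and
an $R$-arc. No step follows an $R$-arc, and no $L$-arc follows a step. Cut the
cycle at every vertex where an $R$-arc is followed by an $L$-arc. Such a
vertex is both the last and the first copy of its letter, so that letter is
simple. Each piece consists of one or more $L$-arcs, then possibly some steps,
then one or more $R$-arcs. By transitivity, a piece from $(s,1)$ to $(t,1)$
gives $s\leads t$. The pieces therefore form a cycle of $\leads$,
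contradicting Lemma~\ref{lemma:acyclic}.
\end{proof}

The $\Ps$-symbol preserves content, so Proposition~\ref{prop:twin} and
Theorem~\ref{theorem:extraction} give the following:

\begin{corollary}[{\cite[Corollaries~4.19 and~4.21]{AR}}]
\label{corollary:classes}
For all $k,n\ge0$, the $\Ps$-symbol is a bijection from the $\mst$-classes
(resp.\ $\mtg$-classes) of words of length $n$ over $[k]$ onto the pairs of
twin stalactic tableaux (resp.\ twin BSTMs) with letters in $[k]$ and total
content $n$.
\end{corollary}

\begin{remark}
The proof gives one extraction algorithm for both monoids: while vertices
remain, delete a source of $\Gamma(T)$ and write down its letter. Every run
produces a word with $\Ps$-symbol $T$, and every such word arises from some
run.

The algorithms \textsf{EmSt} and \textsf{EmTg} of \cite{AR} are two rules for
choosing the source. After deleting the first copy of a non-simple letter,
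both go on to delete all its other copies but the last. Subject to this,
\textsf{EmSt} deletes a first copy whenever one is a source, whereas
\textsf{EmTg} deletes the last copy of a non-simple letter whenever one is a
source. Their correctness \cite[Propositions~4.18 and~4.20]{AR} thus follows
as well.
\end{remark}

\section{Counting in the meet-stalactic and meet-taiga monoids}
\label{section:counting}

This section is not needed for the results above. Statement
\eqref{eq:orderings} already identifies each class with the set of linear
extensions of a poset, as in \cite[Propositions~5.5 and~5.8]{AR}. Taking
cardinalities in the next result gives the summation formula of
\cite[Theorem~5.9]{AR}.

\begin{corollary}
Let $T$ be a pair of twin BSTMs. The $\mtg$-class with $\Ps$-symbol $T$ is a
disjoint union of $\mst$-classes, one for each choice of linear extensions $L$
of $\pl$ and $R$ of $\pr$ such that any letter following a simple letter in
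$L$ also follows it in $R$. The corresponding $\Ps_\mst$-symbol has content
$m$ and top rows $L$ and $R$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:filling}, a word of content $m$ lies in the class if and
only if its orders of first and last occurrence extend $\pl$ and $\pr$,
respectively. These two orders are the top rows of its $\Ps_\mst$-symbol. By
Corollary~\ref{corollary:classes}, the top rows that occur are exactly those
satisfying the twin condition.
\end{proof}

\begin{example}
For the twin BSTMs of Example~\ref{example:symbols}, the only choice of $R$ is
$2341$, while $L$ can be $2134$, $2314$ or $2341$. The $\mtg$-class is the
union of the $\mst$-classes $\{213341\}$, $\{231341,233141\}$ and
$\{233411\}$.
\end{example}

We do not reprove the recursion of \cite[Theorem~5.6]{AR} for the sizes of
$\mst$-classes. Instead, we note that the standard recurrence for counting
linear extensions handles both monoids. For a function $c$ on $A$ with
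$c(x)\in\{0,\dots,m(x)\}$, let $V_c=\{(x,i): 1\le i\le c(x)\}$, and let $e_x$
be the indicator function of $x$.

\begin{proposition}
Let $T$ be a twin pair with $k\ge1$ letters. Set $N(0)=1$ and, for $c\ne0$,
\[
N(c)=\sum_x N(c-e_x),
\]
summing over the letters $x$ such that $c(x)>0$ and every arc of $\Gamma(T)$
into $(x,c(x))$ starts in $V_c$. Then the class with $\Ps$-symbol $T$ has
$N(m)$ words, and this number can be computed in $O(n^k)$ arithmetic
operations.
\end{proposition}

\begin{proof}
Consider the orderings of $V_c$ in which each vertex is preceded by all its
in-neighbours in $\Gamma(T)$. Grouping them by their last vertex shows, by
induction, that there are $N(c)$ of them. The first claim now follows from
\eqref{eq:orderings}. There are $\prod_x(m(x)+1)\le(2n/k)^k$ functions $c$,
each requiring $O(k^2)$ operations, and $k^2(2/k)^k\le4$.
\end{proof}

\end{document}
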